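# An elementary proof that 4θ is the critical mass of the Keller–Segel system in a sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuest and Lankeit showed that the fully parabolic Keller–Segel system has critical mass $4\theta$ in a circular sector of angle $\theta\le\pi/2$. Their proof quotes the sharp Trudinger–Moser inequality for domains with corners and the Mizoguchi–Winkler blow-up theorem. We give a short proof that uses neither. Global existence follows from integration along rays and the Cauchy–Schwarz inequality. Blow-up follows from substituting one pointwise identity into another.

## 1. The theorem and earlier proofs

In a bounded planar domain $G$, consider

$$
u_t=\nabla\cdot(\nabla u-u\nabla v),\qquad v_t=\Delta v-v+u,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial G. \tag{1}
$$

Initial data are *admissible* if $0\le u_0\in C(\overline G)$ and $0\le v_0\in W^{1,p}(G)$ for some $p>2$. We write $T_{\max}$ for the maximal existence time. The solution class is recalled in Section 2.

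**Theorem 1** ([FL, Theorem 1.2]). *Let $\Omega$ be a circular sector with vertex $0$, radius $R>0$ and angle $\theta\in(0,\pi/2]$.*

1. *All admissible data with $\int_\Omega u_0<4\theta$ have $T_{\max}=\infty$.*
2. *For every $m>4\theta$ there are admissible data with $\int_\Omega u_0=m$ and $T_{\max}<\infty$. They can be chosen so that $u$ blows up at the vertex.*

In the notation of [FL], this gives $M_\star(\Omega)=4\theta=M^\star(\Omega)$. No symmetry is assumed in part 1. The statement about the vertex is from [FL, Theorem 1.4].

### Earlier proofs

For part 1, [FL] follows Nagai–Senba–Yoshida [NSY] and Gajewski–Zacharias [GZ]. The constant $4\theta$ comes from the sharp Trudinger–Moser inequality on domains with corners, due to Chang–Yang [CY] and Cianchi [C].

For part 2, [FL] restricts radial solutions on a disc to the sector, and we keep this reduction. The difficulty is to prove finite-time blow-up in the disc for every mass above $8\pi$. After the first examples of Herrero–Velázquez [HV], this was done by Mizoguchi–Winkler [MW]. They followed Winkler's strategy [W] of bounding the negative energy by a sublinear function of its dissipation.

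The simplest proof of such a bound that I know is the recent one of Mao–Liu–Li [MLL, Sections 2–3], which even gives a logarithmic bound. It has three stages:

- prove a sharp entropy inequality, a radial form of the logarithmic Hardy–Littlewood–Sobolev inequality;
- split $u$ into a core of mass $8\pi$ and a remainder, and apply that inequality to the core;
- estimate the excess mass, using a Pohozaev-type identity, elliptic $L^1$ regularity and a second splitting radius.

### What is new

The theorem is known. The contribution is a simpler proof of the main estimate in each half.

**Global existence.** Lemma 3 bounds $\int uv$ directly, using only that a cone of any opening less than $\theta$ fits at every point of the sector. It needs no exponential integrability, rearrangement, isoperimetric inequality or Green function. The proof combines Sobolev's cone formula with Hedberg's device [H] of splitting a potential at a point-dependent radius. Here the radius is determined by $u(x)$.

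**Blow-up.** Lemma 4 substitutes the Pohozaev-type identity directly into the energy density on the whole disc. This removes the sharp entropy inequality, the core, the excess mass, both splitting radii and the elliptic estimate. The number $8\pi$ appears only in the choice of initial data.

The identity itself, the completion of the square and the use of $a\ln(a/b)\ge a-b$ occur separately in [MLL, Lemmas 3.4, 3.1 and 2.1]. The local mass argument is credited there to [MW]. The new step is to combine them pointwise. The resulting bound has the square-root form of [MW]. It is weaker than that of [MLL], but it suffices.

Sections 3 and 4 contain the proof. Section 5 proves the routine facts about local solutions, so no result about the Keller–Segel system is assumed. Beyond textbook analysis and linear parabolic theory, the only input is a pair of linear heat semigroup estimates, stated in Section 5.

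## 2. Notation and routine facts

Let $G$ be the sector $\Omega$ or the disc $B=B_R(0)$. Write $\|\cdot\|_p$ for the $L^p(G)$ norm, and $\|v\|_{H^1}^2=\|v\|_2^2+\|\nabla v\|_2^2$.

As in [FL], a *solution* on $[0,T)$ is a nonnegative pair satisfying (1) against $H^1$ test functions, such that on compact time intervals $u,v$ are bounded and

$$
u\in L^2_tH^1,\qquad u_t\in L^2_t(H^1)^*,\qquad v\in C_tH^1,\qquad v_t\in L^2_tL^2 .
$$

By linear parabolic regularity, solutions are classical for $t>0$ away from the corners. If $u_0\not\equiv0$, then $u>0$ there by the strong maximum principle.

Put $J=\nabla u-u\nabla v$ and

$$
F=\int u\ln u-\int uv+\frac12\|v\|_{H^1}^2,\qquad
D=\int v_t^2+\int_{\{u>0\}}\frac{|J|^2}{u},\qquad
H=\int u\ln(1+u).
$$

Since $u\ln(1+1/u)\le1$, we have $\int u\ln u\ge H-|G|$. Completing the square therefore gives, for any number $A$,

$$
\int uv\le A\|v\|_{H^1}\quad\Longrightarrow\quad F\ge H-|G|-\frac{A^2}{2}. \tag{2}
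$$

**Proposition 2** (standard; proved in Section 5).

(a) *Admissible data determine a unique maximal solution, and $\int u$ is constant in time.*

(b) *$F(t)+\int_0^tD=F(0)$ for $t<T_{\max}$.*

(c) *If $F\ge\kappa H-C$ on $(0,T_{\max})$ for some constants $\kappa>0$ and $C$, then $T_{\max}=\infty$.*

## 3. Global existence below 4θ

**Lemma 3.** *Let $G\subset\mathbb R^2$ be bounded and open. Suppose that every $x\in G$ is the vertex of a closed circular sector $\Gamma_x\subset G$ of fixed opening $\alpha$ and fixed radius $\rho$. Let $0<\sigma<1$. Then, for all $v\in H^1(G)$ and all bounded $u\ge0$ with $\int u=m$,*

$$
\int uv\le\left(\sqrt{\frac{mH}{2\sigma\alpha}}+C\right)\|v\|_{H^1},
\qquad C=C(G,\alpha,\rho,\sigma,m).
$$

*Proof.* By density we may assume that $v$ is smooth in $G$. For each unit direction $e$ of $\Gamma_x$,

$$
v(x)=-\int_0^\rho\frac{d}{ds}\Big[\Big(1-\frac{s^2}{\rho^2}\Big)v(x+se)\Big]\,ds .
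$$

Averaging over these directions gives

$$
|v(x)|\le\frac1\alpha\int_{\Gamma_x}\frac{|\nabla v(y)|}{|x-y|}\,dy+\frac{2}{\alpha\rho^2}\|v\|_1 .
$$

Split the integral at the radius $\delta=\rho\,(1+u(x))^{-1/(2\sigma)}$. By Cauchy–Schwarz, the part with $|x-y|\ge\delta$ is at most $\sqrt{\alpha\ln(\rho/\delta)}\,\|\nabla v\|_2$. The part with $|x-y|<\delta$ is at most $\delta^\sigma g(x)$, where

$$
g(x)=\int_{G\cap B_\rho(x)}\frac{|\nabla v(y)|}{|x-y|^{1+\sigma}}\,dy .
$$

Since $|z|^{-1-\sigma}$ is integrable on $B_\rho(0)$, Young's convolution inequality gives $\|g\|_2\le C\|\nabla v\|_2$. We have shown that

$$
|v(x)|\le\sqrt{\frac{\ln(1+u(x))}{2\sigma\alpha}}\;\|\nabla v\|_2+\frac{C\,g(x)}{\sqrt{1+u(x)}}+C\|v\|_2 .
$$

Multiply by $u(x)$ and integrate. By Cauchy–Schwarz,

$$
\int u\sqrt{\ln(1+u)}\le\sqrt{mH},\qquad \int\frac{u\,g}{\sqrt{1+u}}\le\sqrt m\,\|g\|_2 ,
$$

and the lemma follows. ∎

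**Proof of Theorem 1, part 1.** Let $m=\int_\Omega u_0<4\theta$. Choose $\alpha<\theta$ and $\sigma<1$, both positive, with $m<4\sigma\alpha$.

We first check the cone hypothesis. At any $z\in\overline\Omega$, the directions pointing into $\Omega$ fill an angle $\theta$, $\pi/2$, $\pi$ or $2\pi$, and each of these exceeds $\alpha$. So there is a small closed sector $\Gamma$ with vertex $0$ and opening $\alpha$ whose circular arc $\gamma$ satisfies $z+\gamma\subset\Omega$. For all $x\in\Omega$ near $z$ we still have $x+\gamma\subset\Omega$, and hence $x+\Gamma\subset\Omega$ by convexity. A finite cover of $\overline\Omega$ gives a common radius $\rho$.

Lemma 3 and (2) now yield, at every time,

$$
F\ge\Big(1-\frac{m}{4\sigma\alpha}\Big)H-C\sqrt H-C\ \ge\ \kappa H-C'
$$

with some $\kappa>0$. By Proposition 2(c), $T_{\max}=\infty$. ∎

## 4. Blow-up above 4θ

**Lemma 4.** *For $m,R>0$ there is $K=K(m,R)>0$ such that every radial solution on $B$ with mass $m$ satisfies*

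$$
-F\le K\big(1+\sqrt D\big)\qquad\text{for }0<t<T_{\max}.
$$

*Proof.* Fix $t$. All constants depend only on $m$ and $R$. With $r=|x|$, put

$$
M(r)=\int_0^r u\,s\,ds,\qquad q=r^2u=rM_r,\qquad \psi=2M-\tfrac12M^2,\qquad h=M+rv_r .
$$

Let $\mu=M(R)=m/(2\pi)$ and $\Lambda=\sqrt D+\|v\|_2$. Direct differentiation gives the two identities

$$
(q-\psi)_r=r^2(u_r-uv_r)+ruh, \tag{3}
$$

$$
r\Big(u\ln u-uv+\tfrac12v_r^2\Big)+\big(M\,(v+2\ln r)\big)_r=\frac{q\ln q+\psi+\frac12h^2}{r}. \tag{4}
$$

*Identity (3) shows that $q$ is close to $\psi$.* The equation for $v$ gives $h=\int_0^r(v_t+v)\,s\,ds$, so $|h|\le r\Lambda$ by Cauchy–Schwarz. Likewise $\int_B|J|\le\sqrt{mD}$. Integrating (3) from $0$ to $r$, we obtain

$$
|q-\psi|\le \frac{r}{2\pi}\sqrt{mD}+\mu r\Lambda\le Cr\Lambda. \tag{5}
$$

*We substitute this into (4).* Since $M$ is strictly increasing, $\psi$ vanishes for at most one $r>0$. At all other radii,

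$$
q\ln\frac q{|\psi|}\ge q-|\psi|\ge-|q-\psi|,\qquad \psi\ge-|q-\psi|,
$$

because $q>0$. By (5), the right side of (4) is therefore at least $M_r\ln|\psi|-C\Lambda$. The integral of the first term,

$$
\int_0^R M_r\ln|\psi|\,dr=\int_0^\mu\ln\big|2z-\tfrac12z^2\big|\,dz,
$$

is a finite constant depending only on $\mu$. Integrating (4) over $(0,R)$, and using $M=O(r^2)$ at the origin, we get

$$
F\ge\tfrac12\|v\|_2^2-m\,v(R)-C(1+\Lambda).
$$

Finally, $(r^2v)_r=r(2v+h-M)\le r(2v+h)$, so $v(R)\le C\Lambda$. Hence

$$
F\ge\tfrac12\|v\|_2^2-C\big(1+\|v\|_2+\sqrt D\big)\ge-K\big(1+\sqrt D\big).\qquad ∎
$$

**Proof of Theorem 1, part 2.** Let $m>4\theta$. We first work on the disc with mass $\tilde m=2\pi m/\theta>8\pi$, and we let $K=K(\tilde m,R)$.

*Initial data.* For $0<\varepsilon<R$, take the usual truncated logarithm and set

$$
v_0=4\ln\frac{R}{\max\{r,\varepsilon\}},\qquad u_0=\frac{\tilde m\,e^{v_0}}{Z},\qquad Z=\int_Be^{v_0}.
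$$

These data are admissible. We have $Z\ge\pi R^2(R/\varepsilon)^2$ and $\frac12\|\nabla v_0\|_2^2=16\pi\ln(R/\varepsilon)$, while $\|v_0\|_2$ is bounded independently of $\varepsilon$. Thus

$$
F(0)=\tilde m\ln\frac{\tilde m}{Z}+\frac12\|v_0\|_{H^1}^2\le C-2(\tilde m-8\pi)\ln\frac R\varepsilon .
$$

Fix $\varepsilon$ so small that $F(0)\le-2K$.

*The existence time is finite.* By uniqueness the solution is radial. Let $T$ be its maximal existence time, and put $y=-F$. By Proposition 2(b), $y'=D$ almost everywhere and $y\ge2K$. Lemma 4 then gives $y\le2K\sqrt D$, that is,

$$
\Big(\frac1y\Big)'\le-\frac1{4K^2}.
$$

Since $1/y>0$, it follows that $T\le4K^2/y(0)<\infty$.

*The origin is a blow-up point.* Suppose that $u$ is bounded on $B_\delta(0)\times(0,T)$ for some $\delta\in(0,R)$. The one-dimensional Sobolev inequality gives $\sup_{\delta\le r\le R}|v|\le C\|v\|_{H^1}$. Treating $r<\delta$ and $r\ge\delta$ separately, we find $\int_B uv\le C\|v\|_{H^1}$ on $(0,T)$. By (2) and Proposition 2(c), $T=\infty$, a contradiction.

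As $u$ is bounded on compact time intervals, there are therefore $r_k\to0$ and $t_k\nearrow T$ with $u(r_k,t_k)\to\infty$.

*Restriction to the sector.* The gradient of a radial function is tangent to the straight sides of $\Omega$. So the restriction of $(u,v)$ solves (1) in $\Omega$, with admissible data of mass $\theta\tilde m/(2\pi)=m$. It becomes unbounded at the vertex as $t\nearrow T$. By uniqueness in $\Omega$, these data have $T_{\max}=T<\infty$. ∎

## 5. Proof of Proposition 2

The arguments in this section are standard; compare [BHN, NSY, GZ].

Let $S_t$ be the Neumann heat semigroup of a bounded convex planar domain, with kernel $k_t$. We use the linear estimates

$$
|\nabla S_tf|\le S_t|\nabla f|,\qquad |\nabla_xk_t(x,y)|\le Ct^{-3/2}e^{-|x-y|^2/(ct)} .
$$

See [WY], Theorem 1.2 and its proof in the arXiv version. For $2<p<\infty$, they and Young's inequality give

$$
\|\nabla S_tf\|_p\le\|\nabla f\|_p,\qquad
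\|\nabla S_tf\|_p\le Ct^{-1+\frac1p}\|f\|_2,\qquad
\|S_t\nabla\!\cdot g\|_\infty\le Ct^{-\frac12-\frac1p}\|g\|_p .
$$

Here $S_t\nabla\!\cdot g$ means $-\int\nabla_yk_t(\cdot,y)\cdot g(y)\,dy$.

**(a)** Fix $p\in(2,\infty)$ with $v_0\in W^{1,p}$. By linear $L^2$ theory, for bounded $u$ the weak equations with the regularity of Section 2 are equivalent to

$$
v(t)=e^{-t}S_tv_0+\int_0^te^{s-t}S_{t-s}u(s)\,ds,\qquad
u(t)=S_tu_0-\int_0^tS_{t-s}\nabla\!\cdot(u\nabla v)(s)\,ds .
$$

The semigroup estimates give

$$
\|\nabla v(t)\|_p\le\|\nabla v_0\|_p+Ct^{\frac1p}\sup_{s\le t}\|u(s)\|_2, \tag{6}
$$

$$
\|u(t)\|_\infty\le\|u_0\|_\infty+Ct^{\frac12-\frac1p}\sup_{s\le t}\big(\|u(s)\|_\infty\|\nabla v(s)\|_p\big), \tag{7}
$$

and the corresponding bounds for differences. After inserting the formula for $v$, the formula for $u$ therefore defines a contraction on the ball of radius $\|u_0\|_\infty+1$ in $L^\infty(G\times(0,\tau))$. The time $\tau>0$ depends only on an upper bound for $\|u_0\|_\infty+\|\nabla v_0\|_p$. Iteration and the difference bounds give a unique maximal solution.

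Testing with $1$ shows that mass is conserved. Below we use the Gagliardo–Nirenberg inequalities

$$
\|f\|_4^2\le C\|f\|_2\|f\|_{H^1},\qquad \|f\|_3^3\le C\|f\|_1\|f\|_{H^1}^2. \tag{8}
$$

Note that $\Delta v=v_t+v-u\in L^2_tL^2$ on compact time intervals. Testing with the negative part $u_-$ gives

$$
\frac d{dt}\|u_-\|_2^2+2\|\nabla u_-\|_2^2=-\int u_-^2\Delta v\le\|u_-\|_{H^1}^2+C\|\Delta v\|_2^2\|u_-\|_2^2 .
$$

By Gronwall's lemma $u\ge0$, and then $v\ge0$ by its formula. This proves (a).

We also record that

$$
T_{\max}<\infty\quad\Longrightarrow\quad\sup_{t<T_{\max}}\|u(t)\|_2=\infty. \tag{9}
$$

Indeed, otherwise (6) bounds $\|\nabla v\|_p$ on $(0,T_{\max})$. By (7), restarted at later times, $\|u\|_\infty$ then at most doubles on time intervals of a fixed length. So both norms stay bounded, and the solution extends past $T_{\max}$.

**(b)** For $\eta>0$, let $F_\eta$ be $F$ with $u\ln u$ replaced by $(u+\eta)\ln(u+\eta)$. Test the first equation with $\ln(u+\eta)-v$, and multiply the second by $v_t$. This gives

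$$
F_\eta'=-\int v_t^2-\int\frac{|J|^2}{u+\eta}+\int\frac{\eta}{u+\eta}\,J\cdot\nabla v .
$$

Integrate in time and let $\eta\searrow0$. The middle term converges monotonically. The last term tends to zero by dominated convergence, since $J=0$ almost everywhere on $\{u=0\}$. This proves (b).

**(c)** By (b) and the hypothesis, both $H(t)$ and $\int_0^t\|v_t\|_2^2$ are bounded on $(0,T_{\max})$. Testing with $u$ gives

$$
\frac d{dt}\|u\|_2^2+2\|\nabla u\|_2^2=\int u^2(u-v-v_t)\le\|u\|_3^3+\|v_t\|_2\|u\|_4^2 .
$$

For $\ell>0$ we have $\|(u-\ell)_+\|_1\le H/\ln(1+\ell)$. Applying (8) to $(u-\ell)_+$ with a large fixed $\ell$ yields

$$
\|u\|_3^3\le4\ell^3|G|+\frac{CH}{\ln(1+\ell)}\|u\|_{H^1}^2\le C+\|u\|_{H^1}^2 .
$$

Also by (8), $\|v_t\|_2\|u\|_4^2\le\|u\|_{H^1}^2+C\|v_t\|_2^2\|u\|_2^2$. Hence

$$
\frac d{dt}\|u\|_2^2\le C+C\big(1+\|v_t\|_2^2\big)\|u\|_2^2 .
$$

If $T_{\max}$ were finite, Gronwall's lemma would bound $\|u\|_2$ on $(0,T_{\max})$, contradicting (9). ∎

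## References

[BHN] P. Biler, W. Hebisch, T. Nadzieja, *The Debye system: existence and large time behavior of solutions*, Nonlinear Anal. 23 (1994), 1189–1209.

[C] A. Cianchi, *Moser–Trudinger inequalities without boundary conditions and isoperimetric problems*, Indiana Univ. Math. J. 54 (2005), 669–705.

[CY] S.-Y. A. Chang, P. C. Yang, *Conformal deformation of metrics on $S^2$*, J. Differential Geom. 27 (1988), 259–296.

[FL] M. Fuest, J. Lankeit, *Corners and collapse: Some simple observations concerning critical masses and boundary blow-up in the fully parabolic Keller–Segel system*, arXiv:2305.18839 (2023).

[GZ] H. Gajewski, K. Zacharias, *Global behaviour of a reaction-diffusion system modelling chemotaxis*, Math. Nachr. 195 (1998), 77–114.

[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[HV] M. A. Herrero, J. J. L. Velázquez, *A blow-up mechanism for a chemotaxis model*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 633–683.

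[MLL] X. Mao, M. Liu, Y. Li, *Logarithmic energy–dissipation estimates for radial chemotaxis systems in critical dimensions*, arXiv:2611.37285 (2026).

[MW] N. Mizoguchi, M. Winkler, *Blow-up in the two-dimensional parabolic Keller–Segel system*, preprint (2014). Its results are described here as reported in [FL] and [MLL].

[NSY] T. Nagai, T. Senba, K. Yoshida, *Application of the Trudinger–Moser inequality to a parabolic system of chemotaxis*, Funkcial. Ekvac. 40 (1997), 411–433.

[W] M. Winkler, *Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller–Segel system*, J. Math. Pures Appl. 100 (2013), 748–767.

[WY] F.-Y. Wang, L. Yan, *Gradient estimate on convex domains and applications*, Proc. Amer. Math. Soc. 141 (2013), 1067–1081; arXiv:1009.1965.
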